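\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{method}{Method}[section]
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Gi}{Gi}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}

\title{When ordinal data rank latent means and inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when ordinal responses with unknown thresholds can rank groups by latent mean or latent inequality.
First, we classify the shape assumptions that are preserved by affine maps and truncation.
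Each either fails to rank means from any data, or ranks them whenever ordinal dominance holds by a margin exceeding a power of the category size.
Second, under log-concavity and under weaker conditions that allow heavy tails, we give a necessary and sufficient condition for identifying any comparison of means, Gini indices, quantiles, or regression coefficients.
The condition is a convex program.
Third, an ordered probit ranking survives all log-concave rescalings when the difference in means is at least two thirds of the difference in standard deviations.
Finally, we construct a finite-sample confidence set of comparisons.
With $n$ observations and $J$ suitably placed categories, it detects normal mean differences of order $n^{-1/2}+J^{-3}$ assuming only log-concavity, and this rate is optimal.
\end{abstract}

\section{Introduction}

Happiness, health, and trust are usually recorded in a few ordered categories, but most questions about them concern a continuous latent variable.
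For example, we may ask whether married people are happier on average, or whether health is more unequal in one region than another.
Two things are unobserved: the spacing of the thresholds between categories, and the distribution inside each category.

\citet{BondLang} show that without further assumptions, such data essentially never rank latent means.
They also show that an ordered probit ranking can be reversed by a lognormal rescaling unless the two variances are exactly equal.
\citet{KZ} respond by changing the object of comparison.
They show that ordinal data rank certain latent quantiles, which is evidence of between-group inequality, and certain interquantile ranges, which is evidence about within-group inequality.
\citet{Chen} likewise turn to medians.
These comparisons need no shape assumption, but they concern only parts of the distributions.
They leave open what must be assumed in order to rank means or inequality indices, and what the data then reveal.

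We answer both questions.
For the first, consider any class of latent distributions that is closed under increasing affine maps and truncation.
Theorem~\ref{t:dich} shows that everything depends on whether the percentile rank of the mean stays away from zero and one over the class.
If it does not, then under the threshold assumption that \citet{KZ} use for between-group inequality, no data rank the means.
If it does, then ordinal dominance ranks the means as soon as its margin exceeds a power of the largest category probability.
In a standard hierarchy of shape restrictions, the boundary lies exactly at Cauchy tails.

For the second question, we take the log-concave densities and the members of that hierarchy on the informative side of the boundary.
These classes contain the ordered probit, logit, and complementary log-log models with arbitrary heteroskedasticity.
Theorem~\ref{t:sharp} gives the sharp bound for every comparison that is linear in the latent quantile functions, for any numbers of groups and categories.
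In terms of distribution functions, the unknown thresholds make this problem non-convex.
In terms of quantile functions, the data become linear constraints and the problem is convex.
Its dual says that every ranking identified with a positive margin is certified by one linear combination of thresholds that separates the groups.

The remaining results measure how informative this is.
Theorem~\ref{t:probit} gives the exact condition under which an ordered probit ranking survives every log-concave rescaling.
In place of equal variances, it suffices that $|\mu_X-\mu_Y|\ge\frac23|\sigma_X-\sigma_Y|$.
Theorem~\ref{t:rate} shows that $J$ categories resolve differences of order $J^{-3}$ under log-concavity, and of order $J^{-2}$ under monotone hazard rates.
Neither order can be improved.
Theorem~\ref{t:cs} adds sampling error.
It implies that on the order of $n^{1/6}$ categories suffice to detect a normal mean difference at the rate available when the latent variable itself is observed.

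The closest work studies rescalings of the category labels.
\citet{SY}, \citet{KV}, and \citet{Bloem} ask when such a rescaling reverses a regression coefficient, and \citet{KL} find the least non-linear reversal by convex programming.
Our restriction is on the latent distributions.
It does not refer to equal spacing, and it covers variation within categories, including the two unbounded ones.
\citet{LN} obtain mean rankings from additional data on response times.
\citet{Stoye} and \citet{BGK} bound inequality measures from incomplete data on a known cardinal scale, and \citet{MWZ} use log-concavity to bound a mean under sample selection.

Several of our tools are borrowed.
The hierarchy of shape classes is due to \citet{DKW} and \citet{LMW}.
Convexity of the set of log-concave quantile functions is known \citep[e.g.,][Prop.~4.2]{MW}.
The two-category case below is the inequality of \citet{Grunbaum}.
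The proof of Proposition~\ref{p:psi}(i) adapts the control argument of \citet{Meyer}, and the iteration behind Theorem~\ref{t:dich} is in the spirit of \citet{Gehring}.

Section~\ref{s:id} has the identification results, Section~\ref{s:cs} the confidence set, and Section~\ref{s:ex} two illustrations.
Proofs are in Appendix~\ref{s:pf}.
We abbreviate cumulative distribution function (CDF) and confidence set (CS).
The letters $c$ and $C$ denote positive constants that may change between occurrences.

\section{Identification of latent comparisons}\label{s:id}

\subsection{Setting and assumptions}

There are $G$ groups, called $X$ and $Y$ when $G=2$, and $J\ge2$ categories.
A member of group $g$ reports a category no higher than $j$ when their latent value is at most the threshold $\gamma_{gj}$.

\begin{assumption}\label{a:ord}
The latent distribution of group $g$ has a finite mean $\mu_g$, a CDF $F_g^*$, and a continuous, strictly increasing quantile function $Q_g$ on $(0,1)$.
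We observe $p_{gj}=F_g^*(\gamma_{gj})$, where $0<p_{g1}<\dots<p_{g,J-1}<1$.
Equivalently, $\gamma_{gj}=Q_g(p_{gj})$.
\end{assumption}

\begin{assumption}\label{a:thr}
The array $(\gamma_{gj})$ lies in a known polyhedral cone $\Gamma$, and each $Q_g$ lies in a known class $\cQ$.
\end{assumption}

Three cones are of main interest.
\emph{Common thresholds} do not depend on $g$.
A \emph{common shift} lets each group add its own constant to all thresholds.
\emph{Ordered thresholds} satisfy $\gamma_{Yj}\le\gamma_{Xj}$ for all $j$.
\citet{KZ} use a common shift for within-group inequality and ordered thresholds for between-group inequality.

Call $(Q_1,\dots,Q_G)\in\cQ^G$ \emph{compatible} if $(Q_g(p_{gj}))\in\Gamma$.
A statement is \emph{identified} if compatible collections exist and it holds for all of them.

To define the main classes, write $q=Q'$ and $b(u)=\min\{u,1-u\}$.
For $\kappa\ge1$, let $\cB_\kappa$ contain the integrable $Q$ for which $q$ is positive and locally Lipschitz and
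\begin{equation}\label{e:band}
-\frac{\kappa}{u}\le\frac{q'(u)}{q(u)}\le\frac{\kappa}{1-u}\quad\text{almost everywhere.}
\end{equation}
That is, $u^\kappa q(u)$ is nondecreasing and $(1-u)^\kappa q(u)$ is nonincreasing.
The class $\cB_1$ consists of the distributions with increasing hazard rate and decreasing reverse hazard rate, some of which are multimodal \citep{DKW}.
For $\kappa>1$ these are the bi-$s^*$-concave distributions of \citet[Thm.~3]{LMW}, with $s^*=1-\kappa$.
They include the Student distributions with at least $1/(\kappa-1)$ degrees of freedom and finite mean.
Let $\cL\subset\cB_1$ be the class with log-concave densities, which is characterized by concavity of $1/q$ \citep{Bobkov}.
Integrating \eqref{e:band} from $1/2$ gives
\begin{equation}\label{e:env}
2^{-\kappa}q(1/2)\le q(u)\le q(1/2)\,[2b(u)]^{-\kappa}.
\end{equation}

For comparisons of means, $\cL$ and $\cB_1$ also accommodate individual differences in reporting.
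Suppose each person's thresholds are shifted by an independent log-concave amount whose mean is the same in all groups.
The latent value minus the shift remains in the class \citep{Prekopa}, and differences in group means are unchanged.
Every identified ranking of means therefore remains correct.

\subsection{Which restrictions allow a ranking of means}

Start with $J=2$ and common thresholds.
A log-concave distribution has its mean between its $1/e$ and $1-1/e$ quantiles.
So if $p_{X1}<1/e$ and $p_{Y1}>1-1/e$, then the threshold lies strictly between the two means.
For a general class, the relevant constant is
\[
\eta(\cQ)=\inf\min\{F(\mu),1-F(\mu)\},
\]
where the infimum is over members of $\cQ$, with CDF $F$ and mean $\mu$.

A positive $\eta$ may seem useful only for very large differences.
The next result shows that it is enough for small ones too.
It uses the following condition of approximate ordinal dominance with margin $\delta$:
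\begin{equation}\label{e:dom}
\begin{gathered}
\text{in at least one group, every category has probability at most }h,\\
p_{Xj}\le p_{Yj}+h\ \text{ for all }j,\qquad \max_j\,(p_{Yj}-p_{Xj})=\delta.
\end{gathered}
\end{equation}

\begin{theorem}\label{t:dich}
Let Assumption~\ref{a:ord} hold.
Let $\cQ$ be a nonempty class of such quantile functions that is closed under increasing affine maps and under truncation, $Q\mapsto Q(u_0+(u_1-u_0)\,\cdot\,)$ for $0\le u_0<u_1\le1$.
\begin{enumerate}
\item[(i)] Suppose $\eta(\cQ)=0$.
With ordered thresholds, every pair of ordinal distributions is compatible with both $\mu_X<\mu_Y$ and $\mu_X>\mu_Y$.
With common thresholds, for every $J$ some pair in $\cQ$ has $\mu_X<\mu_Y$ although \eqref{e:dom} holds with $h=1/J$ and $\delta\ge1-2/J$.
\item[(ii)] Suppose $\eta(\cQ)>0$.
There are $c,C>0$, depending only on $\eta(\cQ)$, with the following property.
If \eqref{e:dom} holds with $\delta\ge Ch^c$, then $\mu_X>\mu_Y$ for every pair compatible with ordered thresholds, and hence for every pair compatible with common thresholds.
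\end{enumerate}
\end{theorem}

No smoothness or convexity is assumed.
Corollary~\ref{c:kappa} locates the boundary among the classes defined above.

\begin{corollary}\label{c:kappa}
Theorem~\ref{t:dich}(ii) applies to $\cL$, and to $\cB_\kappa$ if and only if $\kappa<2$.
If $\kappa\ge2$, then no data identify the ranking of means, even with common thresholds.
\end{corollary}

\subsection{Sharp conditions for between-group and within-group inequality}

From now on, $\cQ$ is $\cL$ or $\cB_\kappa$ with $1\le\kappa<2$.
A \emph{comparison} is a functional
\[
\theta(Q)=\sum_{g}\int Q_g\,d\nu_g,
\]
where each signed measure $\nu_g$ on $(0,1)$ consists of finitely many atoms and a piecewise polynomial density.
This covers means, quantiles, interquantile ranges, and the absolute Gini index
\[
\Gi(Q)=\int_0^1(2u-1)Q(u)\,du=\int_0^1u(1-u)q(u)\,du.
\]
If the groups are covariate cells, it also covers each coefficient in the linear projection of the latent variable on the covariates.

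Because the latent unit is arbitrary, define the \emph{margin}
\[
M(\theta)=\inf\Bigl\{\theta(Q): Q\text{ compatible},\ \sum_g q_g(1/2)=1\Bigr\}.
\]
Provided compatible collections exist, $\theta\ge0$ is identified if and only if $M(\theta)\ge0$.

For intuition, take $\theta=\mu_X-\mu_Y$ with common thresholds.
Suppose we find weights $w_j$, summing to one, such that every $Q\in\cQ$ satisfies
\[
\sum_jw_jQ(p_{Xj})<\int_0^1Q(u)\,du<\sum_jw_jQ(p_{Yj}).
\]
Then $\mu_Y<\sum_jw_j\gamma_j<\mu_X$, wherever the thresholds are.
Each of the two inequalities involves one distribution and no unknown threshold.
Theorem~\ref{t:sharp} shows that this argument loses nothing.

In general, let $N_g(u)=\nu_g((0,u])$ and $N_g(1)=\nu_g((0,1))$, and define
\[
\cW=\Bigl\{w:\ \sum_jw_{gj}=N_g(1)\text{ for all }g,\quad \sum_{g,j}w_{gj}\gamma_{gj}\ge0\text{ for all }\gamma\in\Gamma\Bigr\}.
\]
For $w\in\cW$, let $W_g(u)=\sum_{j:\,p_{gj}\le u}w_{gj}$.
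Integration by parts gives
\begin{equation}\label{e:parts}
\int Q_g\,d\nu_g-\sum_jw_{gj}Q_g(p_{gj})=\int_0^1(W_g-N_g)\,q_g\,du.
\end{equation}
The function $\psi=W_g-N_g$ is piecewise polynomial, with $|\psi(u)|\le Cb(u)$.
For any such $\psi$, put
\[
\Psi(\psi)=\inf\Bigl\{\int_0^1\psi q\,du:\ Q\in\cQ,\ q(1/2)=1\Bigr\},
\]
which is finite by \eqref{e:env}.

\begin{theorem}\label{t:sharp}
Let Assumptions~\ref{a:ord} and~\ref{a:thr} hold, with $\cQ=\cL$ or $\cQ=\cB_\kappa$ for $1\le\kappa<2$.
The compatible collections form a convex cone, and every comparison satisfies
\begin{equation}\label{e:dual}
M(\theta)=\sup_{w\in\cW}\ \min_g\ \Psi(W_g-N_g),
\end{equation}
where $\sup\emptyset=-\infty$.
If $J\ge3$ and $\Gamma$ imposes common thresholds or a common shift, then $\theta>0$ is identified if and only if some $w\in\cW$ has $\Psi(W_g-N_g)>0$ for every $g$.
\end{theorem}

The right side of \eqref{e:dual} maximizes a concave function of at most $G(J-1)$ variables over a polyhedron.
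It also gives sharp bounds on magnitudes.
If $\theta_2>0$, the identified set of $\theta_1/\theta_2$ is an interval with lower endpoint $\sup\{t:M(\theta_1-t\theta_2)\ge0\}$.
Examples are $(\mu_X-\mu_Y)/\Gi(Q_Y)$ and $\Gi(Q_X)/\Gi(Q_Y)$.
For within-group comparisons, all $N_g(1)$ are zero, so a common shift gives the same $\cW$ as common thresholds and costs nothing.

Proposition~\ref{p:psi} shows how to evaluate $\Psi$.

\begin{proposition}\label{p:psi}
Let $\psi$ be piecewise polynomial with $|\psi(u)|\le Cb(u)$.
\begin{enumerate}
\item[(i)] For $\cQ=\cB_\kappa$, choose $t\in(0,1/2)$ such that $\psi$ does not change sign on $(0,t)$.
Let $U_\psi$ solve
\begin{gather*}
U'(u)=\psi(u)-\kappa\max\Bigl\{\frac{U(u)}{1-u},\,-\frac{U(u)}{u}\Bigr\}\quad\text{on }[t,1/2],\\
U(t)=\int_0^t\Bigl[\psi^+(u)\Bigl(\frac{1-t}{1-u}\Bigr)^\kappa-\psi^-(u)\Bigl(\frac tu\Bigr)^\kappa\Bigr]du,
\end{gather*}
where $\psi^\pm=\max\{\pm\psi,0\}$.
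Then $\Psi(\psi)=U_\psi(1/2)+U_{\psi(1-\cdot)}(1/2)$.
\item[(ii)] For $\cQ=\cL$ and even $r$, minimize $\sum_{i=1}^{r-1}x_i\int_{(i-1/2)/r}^{(i+1/2)/r}\psi\,du$ over positive vectors with $x_{r/2}=1$ such that the sequence $(0,1/x_1,\dots,1/x_{r-1},0)$ is concave.
This is a second-order cone program, and its value is $\Psi(\psi)+O(r^{-1}\log r)$.
\end{enumerate}
\end{proposition}

\subsection{Rescaling the ordered probit}

We now return to the experiment of \citet{BondLang}.
Two groups are normal on some scale, and we apply a common increasing transformation $T$.
After an affine change, and possibly a reflection and an exchange of labels, we may take
\begin{equation}\label{e:normal}
Y^*\sim\mathrm N(0,1),\qquad X^*\sim\mathrm N(m,s^2),\qquad m\ge0,\quad 0<s\le1.
\end{equation}
If $s<1$, a sufficiently convex $T$ reverses the ranking of means.
A shape restriction limits that convexity, and the worst permitted case makes $T(Y^*)$ exponential.
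Let $Z$ be standard normal with CDF $\Phi$, and define
\[
\Lambda(t)=-\log[1-\Phi(t)],\qquad\lambda=\Lambda',\qquad D(m,s)=\E\Lambda(m+sZ)-1.
\]

\begin{theorem}\label{t:probit}
Assume \eqref{e:normal}, and let $\cQ$ be $\cL$ or $\cB_1$.
Consider all continuous, strictly increasing $T$ for which $T(X^*)$ and $T(Y^*)$ both have distributions in $\cQ$.
Then $\E T(X^*)\ge\E T(Y^*)$ for all such $T$ if and only if $D(m,s)\ge0$.
This holds whenever $m\ge c_*(1-s)$, where
\[
c_*=\frac{\E[Z\lambda(Z)]}{\E[\lambda(Z)]},
\]
and no smaller constant suffices for all $s$.
\end{theorem}

Numerically, $c_*\approx0.5956/0.9032\approx0.66$.
For example, if the standard deviations are $1$ and $0.9$, a mean difference of $0.07$ cannot be reversed.

\subsection{Number of categories}

Theorem~\ref{t:probit} deals with the unknown scale, but treats the distributions as known up to that scale.
With finitely many categories, the two groups may also differ in unobserved ways between thresholds.
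We now find the exact order of this additional loss.

Call thresholds \emph{$h$-fine} if every interval $(t,t+h(1+t^2))$ of length at most one contains a threshold.
For example, $\gamma_j=\tan(\pi j/J-\pi/2)$ is $h$-fine with $h=10/J$.
The next assumption describes the true distributions and thresholds.
The analyst does not use it, and imposes only $\cQ$ and $\Gamma$.

\begin{assumption}\label{a:smooth}
Either $\cQ=\cB_1$ and $k=2$, or $\cQ=\cL$ and $k=3$.
The true distributions of $X^*$ and $Y^*$ belong to $\cQ$.
They have densities $f_g=e^{-V_g}$ on $\mathbb R$, with $V_g$ twice continuously differentiable and, for a constant $A\ge1$,
\[
|V_g'(t)|+|V_g''(t)|\le A(1+|t|)^A,\qquad f_g(t)\le Ae^{-|t|/A}.
\]
The true thresholds are common and $h$-fine.
\end{assumption}

Let $H(u)=u(1-u)$.
The hypothesis $H(F_X^*)\le H(F_Y^*)$ below holds when $Y^*$ is a median-preserving spread of $X^*$, the latent version of the ordering of \citet{AF}.

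\begin{theorem}\label{t:rate}
Let Assumptions~\ref{a:ord} and~\ref{a:smooth} hold, and impose common thresholds.
There is a constant $C$, depending only on $A$, such that:
\begin{enumerate}
\item[(i)] If $F_X^*\le F_Y^*$ and $\int(F_Y^*-F_X^*)\,dF_Y^*>Ch^k$, then $\mu_X>\mu_Y$ is identified.
\item[(ii)] If $H(F_X^*)\le H(F_Y^*)$ and $\int[H(F_Y^*)-H(F_X^*)]\,dF_Y^*>Ch^k$, then $\Gi(Q_Y)>\Gi(Q_X)$ is identified.
This remains true if only a common shift is imposed.
\item[(iii)] Under \eqref{e:normal}, $\mu_X>\mu_Y$ is identified if $D(m,s)>Ch^k$.
It is not identified, for any thresholds, if $D(m,s)<0$.
\end{enumerate}
Conversely, there is a universal $c>0$ such that, under \eqref{e:normal} with any $J-1$ common thresholds:
\begin{enumerate}
\item[(iv)] The data are compatible with $\mu_X<\mu_Y$ if $s=1$ and $m<cJ^{-k}$.
They are compatible with $\Gi(Q_Y)<\Gi(Q_X)$ if $m=0$ and $1-s<cJ^{-k}$.
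\end{enumerate}
\end{theorem}

The integral in (i) is the probability that a draw of $X^*$ exceeds an independent draw of $Y^*$, minus one half.
The key step, Lemma~\ref{l:common}, shows that every compatible pair is within order $h^k$ of a common rescaling of the true pair.

\section{Confidence sets for latent comparisons}\label{s:cs}

Like \citet{KZ}, we seek an inner CS, meaning a reported set that is contained in the true set with high probability.
Here the target is $\mathcal S=\{\theta:M(\theta)>0\}$, the set of all comparisons identified with a positive margin.

\begin{assumption}\label{a:iid}
The samples are independent across groups, and the sample from group $g$ is iid with size $n_g$.
\end{assumption}

Let $\hat p_{gj}$ be the sample proportions.
Allowing $p_{gj}$ to range over an interval preserves convexity, because it replaces $\gamma_{gj}=Q_g(p_{gj})$ by two linear inequalities.

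\begin{method}\label{m:cs}
Let $\epsilon_g=\sqrt{14G/(\alpha n_g)}$ and
\[
[\hat C^L_{gj},\hat C^U_{gj}]=\{p\in[0,1]:|\hat p_{gj}-p|\le\epsilon_g\,b(p)^{1/4}\}.
\]
Call $Q\in\cQ^G$ feasible if some $\gamma\in\Gamma$ satisfies $Q_g(\hat C^L_{gj})\le\gamma_{gj}\le Q_g(\hat C^U_{gj})$ for all $g$ and $j$.
Omit any inequality whose limit is $0$ or $1$.
If nothing is feasible, reject the model and report $\hat{\mathcal S}=\emptyset$.
Otherwise, let $\hat M(\theta)$ be the infimum of $\theta(Q)$ over feasible $Q$ with $\sum_gq_g(1/2)=1$, and report $\hat{\mathcal S}=\{\theta:\hat M(\theta)>0\}$.
\end{method}

Eliminating $\gamma$ leaves a polyhedral cone constraint on the values of the $Q_g$ at the confidence limits.
Thus \eqref{e:dual} computes $\hat M$, with those limits in place of the $p_{gj}$.
The constant $14$ is conservative and can be replaced by simulating the distribution-free statistic in the proof.
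Similar weighted bands are used by \citet{DKW} for directly observed data.

\begin{theorem}\label{t:cs}
Let Assumption~\ref{a:iid} and the conditions of Theorem~\ref{t:sharp} hold.
\begin{enumerate}
\item[(i)] For all sample sizes, $\Pr(\hat{\mathcal S}\subseteq\mathcal S)\ge1-\alpha$.
\item[(ii)] If $\theta\in\mathcal S$, then $\Pr(\theta\in\hat{\mathcal S})\ge1-\alpha$ once $\min_gn_g$ is large enough.
\item[(iii)] Assume also \eqref{e:normal}, Assumption~\ref{a:smooth}, and $n_X=n_Y=n$, and impose common thresholds.
There is a $C$, depending only on $A$, such that $\hat{\mathcal S}$ contains $\mu_X-\mu_Y$ with probability at least $1-\alpha$ whenever
\[
D(m,s)>C\bigl[h^k+(\alpha n)^{-1/2}\bigr].
\]
\item[(iv)] Fix any $J-1$ common thresholds, $n_X=n_Y=n$, and $(\cQ,k)$ as in Assumption~\ref{a:smooth}.
Consider any procedure that falsely reports $\mu_X>\mu_Y$ with probability at most $\alpha$ for every pair in $\cQ$.
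Under \eqref{e:normal} with $s=1$ and $m<c(J^{-k}+n^{-1/2})$, it reports $\mu_X>\mu_Y$ with probability at most $\alpha+1/4$.
The constant $c$ is universal.
\end{enumerate}
\end{theorem}

Since $D(m,1)\ge m\E\lambda(Z)$ and $h$ can be of order $1/J$, parts (iii) and (iv) match.
The optimal detection rate for a normal shift is $n^{-1/2}+J^{-3}$ over $\cL$ and $n^{-1/2}+J^{-2}$ over $\cB_1$.

\section{Numerical illustrations}\label{s:ex}

The following hypothetical examples have three categories and use $\cQ=\cB_1$.
They can be checked by hand.
If $\psi$ changes sign once on an interval, from negative to positive, then $\int\psi/u\,du>0$ implies $\int\psi q\,du>0$ on that interval, because $uq(u)$ is nondecreasing.
If the change is from positive to negative, the same holds with $\int\psi/(1-u)\,du$.

\subsection{Between-group inequality}

Let the ordinal CDFs be $(0.07,0.59)$ for $X$ and $(0.18,0.79)$ for $Y$.
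Both medians are in the middle category.

For $X$, take weights $(0.3,0.7)$ and $\psi(u)=W(u)-u$, and split $(0,1)$ at $0.1$ and $0.45$.
The three test integrals have denominators $u$, $1-u$, and $u$, and they equal $0.0070$, $0.0053$, and $0.0589$.
For $Y$, take weights $(0.35,0.65)$ and $\psi(u)=u-W(u)$, and split at $0.25$ and $0.5$.
The denominators are $1-u$, $u$, and $1-u$, and the integrals equal $0.0065$, $0.0074$, and $0.0639$.
By \eqref{e:parts}, with ordered thresholds,
\[
\mu_Y<0.35\gamma_{Y1}+0.65\gamma_{Y2}<0.3\gamma_{X1}+0.7\gamma_{X2}<\mu_X.
\]

\subsection{Within-group inequality}

Now let the CDFs be $(0.15,0.85)$ for $X$ and $(0.30,0.70)$ for $Y$.
With a common shift, the middle category has the same unknown width $d$ in both groups.
Compare each Gini index with $d/3$, splitting $(0,1)$ at $1/2$.
On each half, the test integral is $\frac13\log\frac{10}{3}-\frac38>0$ for $X$ and $\frac18-\frac13\log\frac75>0$ for $Y$.
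Hence $\Gi(Q_X)<d/3<\Gi(Q_Y)$.
Without the shape restriction, this single crossing ranks a set of interquantile ranges \citep{KZ}, but not the Gini indices.

\section{Conclusion}

The impossibility of ranking latent means has an exact boundary.
Log-concavity lies on the informative side, as do much weaker restrictions.
Under these restrictions, one convex program decides which comparisons of means and inequality the data support.
The conclusions depend on the maintained class, so it is natural to report the largest $\kappa$ at which a ranking survives.
Our exact criterion does not cover functionals that are non-linear in the quantile function, such as the variance, and we have not optimized the constants in the rates.

\appendix
\section{Proofs of results}\label{s:pf}

\begin{proof}[Proof of Theorem~\ref{t:dich}]
The map $(X^*,Y^*)\mapsto(-Y^*,-X^*)$, applied together with reflection of the class, preserves $\eta$, the threshold restrictions, \eqref{e:dom}, and the ranking of means.
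We use this symmetry in both parts.

(i) We may assume $\sup F(\mu)=1$ over $\cQ$.
Given the data, choose $Q_Y\in\cQ$ and a number $x$ with $Q_Y(p_{Y,J-1})<x<\mu_Y$.
Let $Q_X=x+\epsilon Q_0$ for a fixed $Q_0\in\cQ$.
For small $\epsilon>0$, the thresholds are ordered and $\mu_X<\mu_Y$.
Adding a large constant to $Q_X$ keeps them ordered and gives $\mu_X>\mu_Y$.

For the second claim, choose instead $Q_Y(1-1/J)<x<\mu_Y$, and use the common thresholds $\gamma_j=Q_X(j/J)$.
For small $\epsilon$, the values $p_{Yj}$ are strictly increasing and lie in $(1-1/J,1)$, while $p_{Xj}=j/J$ and $\mu_X<\mu_Y$.

(ii) Write $\eta=\eta(\cQ)\le1/2$.
For $Q\in\cQ$, let $\sigma=\int_0^1|Q-Q(1/2)|\,du$.
Closure under truncation gives
\begin{equation}\label{e:her}
Q\bigl(u_0+\eta(u_1-u_0)\bigr)\le\frac1{u_1-u_0}\int_{u_0}^{u_1}Q\,du\le Q\bigl(u_1-\eta(u_1-u_0)\bigr).
\end{equation}

First, we bound the tails.
The function $R(t)=\int_{1-t}^1[Q(u)-Q(1-t)]\,du$ is nondecreasing.
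By \eqref{e:her}, $R(t)\le t[Q(1-\eta t)-Q(1-t)]$, so
\[
R(t)\ge R(\eta t)+\eta t[Q(1-\eta t)-Q(1-t)]\ge R(\eta t)+\eta R(t).
\]
Iterating from $R(1/2)\le\sigma$ gives $R(t)\le Ct^\beta\sigma$ for $t\le1/2$, where $\beta=\log(1-\eta)/\log\eta\in(0,1]$.
For $\epsilon\le1/4$, Markov's inequality then yields
\[
\int_{1-\epsilon}^1[Q-Q(1/2)]\,du\le R(\sqrt\epsilon)+\epsilon[Q(1-\sqrt\epsilon)-Q(1/2)]\le C\epsilon^{\beta/2}\sigma.
\]
The lower tail is symmetric.
Hence the averages of $Q$ over $(0,1-\epsilon)$ and over $(\epsilon,1)$ are both within $C\epsilon^{\beta/2}\sigma$ of the mean.

Second, we bound increments from below.
Fix $a\in(0,1)$ and let $S(d)=\int_a^{a+d}[Q-Q(a)]\,du$ for $0<d\le1-a$.
By monotonicity and \eqref{e:her},
\[
S\bigl((1-\eta/2)d\bigr)\ge\frac{\eta d}2\bigl[Q(a+(1-\eta)d)-Q(a)\bigr]\ge\frac\eta2S(d).
\]
Iteration gives $S(d)\ge(\eta/2)d^\zeta S(1-a)$, where $\zeta=\log(\eta/2)/\log(1-\eta/2)>1$.
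The same argument applies to the left of $a$.
Since $\int_0^1|Q-Q(a)|\,du\ge\sigma$, adding the two bounds gives $d[Q(a+d)-Q(a-d)]\ge(\eta/2)d^\zeta\sigma$.
Thus
\begin{equation}\label{e:inc}
Q(v)-Q(u)\ge c(v-u)^{\zeta-1}\sigma\qquad(0<u<v<1).
\end{equation}

Third, we compare the groups.
Assume by symmetry that the categories of $X$ have probability at most $h$.
Put $\epsilon=2h$ and suppose $\epsilon\le\delta/4$.
For $u\in(\epsilon,1)$, the largest $j$ with $p_{Xj}\le u$ has $p_{Xj}\ge u-h$, and so $p_{Yj}\ge u-\epsilon$.
Therefore
\[
Q_X(u)\ge Q_X(p_{Xj})\ge Q_Y(p_{Yj})\ge Q_Y(u-\epsilon).
\]
That is, $Q_X(v+\epsilon)-Q_Y(v)\ge0$ on $(0,1-\epsilon)$.
Now let $j$ attain $\delta$, and write $p=p_{Xj}$.
For $v\in[p+\delta/3,p+2\delta/3]$, use $Q_X(p)\ge Q_Y(p+\delta)$ and \eqref{e:inc} to get
\[
Q_X(v+\epsilon)-Q_Y(v)\ge[Q_X(v)-Q_X(p)]+[Q_Y(p+\delta)-Q_Y(v)]\ge c\delta^{\zeta-1}(\sigma_X+\sigma_Y).
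\]
Average over $v\in(0,1-\epsilon)$ and apply the first step:
\[
\mu_X-\mu_Y\ge(c\delta^\zeta-C\epsilon^{\beta/2})(\sigma_X+\sigma_Y).
\]
If $\delta\ge C'h^{\beta/(2\zeta)}$ with $C'$ large, this is positive and $\epsilon\le\delta/4$ holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:kappa}]
Affine maps and truncation preserve \eqref{e:band} and concavity of $1/q$.
Let $\kappa<2$ and $Q\in\cB_\kappa$.
Since $(1-u)^\kappa q(u)$ is nonincreasing,
\[
\mu-Q(t)=\int_t^1(1-u)q\,du-\int_0^tuq\,du
\le(1-t)^\kappa q(t)\Bigl[\int_t^1(1-u)^{1-\kappa}du-\int_0^t\frac{u\,du}{(1-u)^\kappa}\Bigr].
\]
The bracket vanishes at $1-t=(2-\kappa)^{1/(\kappa-1)}$, read as $1/e$ when $\kappa=1$.
Together with the reflected bound, this gives $\eta>0$.

Let $\kappa\ge2$, take a compatible pair, and write $p=p_{Y,J-1}$.
Keep $Q_Y$ on $(0,p]$, and replace $q_Y(u)$ for $u>p$ by
\[
q_Y(p)\Bigl(\frac{1-p}{1-\min\{u,1-\epsilon\}}\Bigr)^2.
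\]
The new distribution is in $\cB_\kappa$ and has the same thresholds.
Its mean tends to infinity as $\epsilon\to0$.
The same construction applies to $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Condition \eqref{e:band} is preserved by sums and positive multiples of $q$.
So is concavity of $1/q$, because $(x,y)\mapsto(x^{-1}+y^{-1})^{-1}$ is concave and increasing on $(0,\infty)^2$.
Thus $\cQ$ is a convex cone.
The map $Q\mapsto(Q_g(p_{gj}))$ is linear, so the compatible collections also form a convex cone.
It is nonempty because it contains the true collection.

Let $\cK_1=\{q:Q\in\cQ,\ q(1/2)=1\}$.
By \eqref{e:band} and Arzel\`a--Ascoli, every sequence in $\cK_1$ has a locally uniformly convergent subsequence.
The limit is in $\cK_1$, since monotonicity and concavity pass to limits.
By \eqref{e:env} and $\kappa<2$, convergence also holds in $L^1(b(u)\,du)$.
Hence
\[
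\cK=\Bigl\{(\rho_1q_1,\dots,\rho_Gq_G):q_g\in\cK_1,\ \rho_g\ge0,\ \sum_g\rho_g=1\Bigr\}
\]
is compact and convex in that norm.

For $q\in\cK$ and $a\in\mathbb R^G$, set $Q_g(u)=a_g+\int_{1/2}^uq_g$.
Let $v(q)$ be the infimum of $\theta(Q)$ over $a$, subject to $(Q_g(p_{gj}))\in\Gamma$.
Then $M(\theta)=\inf_{\cK}v$.
Indeed, a feasible point with some $\rho_g=0$ is a limit of its mixtures with a normalized compatible collection, and those mixtures are compatible.

The problem defining $v(q)$ is a finite linear program whose dual feasible set is $\cW$.
If $\cW$ is empty, the program is unbounded whenever it is feasible, so both sides of \eqref{e:dual} are $-\infty$.
Otherwise, linear programming duality and \eqref{e:parts} give
\[
v(q)=\sup_{w\in\cW}\sum_g\int_0^1(W_g-N_g)q_g\,du,
\]
including when $v(q)=+\infty$.
The sum is continuous and affine in each of $q$ and $w$.
For such a function on a product of two convex sets, one of them compact, infimum and supremum may be exchanged \citep{Sion}.
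For fixed $w$, the minimum over $\cK$ is
\[
\min_\rho\sum_g\rho_g\Psi(W_g-N_g)=\min_g\Psi(W_g-N_g).
\]
This proves \eqref{e:dual}.

For the last claim, sufficiency follows from \eqref{e:dual}.
Suppose $\theta>0$ is identified.
Then $0\le M(\theta)<\infty$ and $\cW\ne\emptyset$.
The function $v$ is lower semicontinuous, so it attains its minimum on $\cK$, and the corresponding linear program has a solution.
At that solution, $\int_{p_{g1}}^{p_{g2}}q_g\,du$ is the same for all $g$, so every $\rho_g$ is positive.
The solution is therefore compatible.
Hence $M(\theta)>0$, and \eqref{e:dual} supplies $w$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:psi}]
(i) The differential equation has a unique solution, since its right side is Lipschitz in $U$.
For $u<t$, \eqref{e:band} gives
\[
\Bigl(\frac{1-t}{1-u}\Bigr)^\kappa\le\frac{q(u)}{q(t)}\le\Bigl(\frac tu\Bigr)^\kappa.
\]
Thus $\int_0^t\psi q\,du\ge U(t)q(t)$.
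Equality is attainable because $\psi$ has one sign on $(0,t)$.
On $[t,1/2]$, almost everywhere,
\[
(Uq)'=\psi q+q\Bigl[U\frac{q'}q-\kappa\max\Bigl\{\frac U{1-u},-\frac Uu\Bigr\}\Bigr]\le\psi q.
\]
Equality holds if $q'/q=\kappa/(1-u)$ where $U>0$ and $q'/q=-\kappa/u$ elsewhere.
So the minimum of $\int_0^{1/2}\psi q\,du$ is $U_\psi(1/2)$.
The constraint \eqref{e:band} is pointwise and invariant under reflection, so the other half is minimized separately in the same way.

(ii) The feasible vectors are exactly the vectors $(q(i/r))_i$ with $q\in\cK_1$.
For the nontrivial inclusion, interpolate $1/q$ linearly.
Each interior constraint bounds $x_i$ above by the harmonic mean of its neighbors, which is a second-order cone constraint, and the two end constraints are linear.
By \eqref{e:band} and \eqref{e:env}, $|q'|\le b^{-2}/2$.
Replacing $q$ by $q(i/r)$ on the $i$th cell therefore changes the integrand by at most $C/(rb(u))$.
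The two omitted end intervals contribute $O(1/r)$.
The total error is $O(r^{-1}\log r)$, uniformly over $\cK_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:probit}]
Suppose $D=D(m,s)\ge0$, and let $T(Y^*)$ have quantile function $Q\in\cB_1$.
Then $T=Q\circ\Phi$ and $T'=\lambda B$, where $B=(1-\Phi)\,q(\Phi)$ is positive and nonincreasing.
By \eqref{e:env}, $T'$ grows at most linearly, so the integrals below converge absolutely.

Let $\chi=(F_Y^*-F_X^*)\lambda$ and $K(t)=\int_{-\infty}^t\chi$.
The function $\chi$ is nonnegative where $t(1-s)\le m$ and nonpositive elsewhere.
Also, $K(-\infty)=0$ and $K(\infty)=D$.
Thus $K\ge0$ everywhere, and $K(t)\ge\min\{K(0),D\}$ for $t\ge0$.
Let $t_y=\sup\{t:B(t)>y\}$, which is nonnegative for $y<B(0)=q(1/2)/2$.
By Fubini's theorem,
\begin{equation}\label{e:gain}
\E T(X^*)-\E T(Y^*)=\int\chi B\,dt=\int_0^\infty K(t_y)\,dy\ge\frac{q(1/2)}2\min\{K(0),D\}\ge0.
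\end{equation}

For necessity, it suffices to show that $T=\Lambda$ is permitted for $\cQ=\cL$.
The variable $\Lambda(Y^*)$ is exponential with mean one.
Let
\[
R(t)=1/\lambda(t)=\int_0^\infty e^{-ty-y^2/2}\,dy.
\]
This function is decreasing and convex, and $tR(t)=1+R'(t)$ is therefore increasing.
The density of $\Lambda(X^*)$ at $x=\Lambda(t)$ is $f_X(t)R(t)$.
Its logarithmic derivative with respect to $x$ is
\[
ms^{-2}R(t)-(s^{-2}-1)\,tR(t)-1,
\]
which is nonincreasing.
So $\Lambda(X^*)$ is log-concave.

Finally, $\Lambda$ is convex, so $D$ is convex in $(m,s)$, with $D(0,1)=0$.
Its tangent plane at $(0,1)$ is $\E[\lambda(Z)]\,[m-c_*(1-s)]$.
This proves that $m\ge c_*(1-s)$ suffices.
It also shows that $D(c(1-s),s)<0$ for $0\le c<c_*$ and $s$ slightly below one.
\end{proof}

The next lemma is used with $\epsilon=0$ for Theorem~\ref{t:rate} and with $\epsilon>0$ for Theorem~\ref{t:cs}.

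\begin{lemma}\label{l:common}
Let Assumption~\ref{a:smooth} hold, with true thresholds $\gamma_j$.
Let $\tilde Q_X,\tilde Q_Y\in\cQ$ have CDFs $\tilde F_X,\tilde F_Y$.
Suppose there are numbers $\tilde\gamma_j$ such that $\tilde p_{gj}=\tilde F_g(\tilde\gamma_j)$ satisfies
\[
|\tilde p_{gj}-p_{gj}|\le\epsilon\,[b(p_{gj})^{1/4}+b(\tilde p_{gj})^{1/4}]\quad\text{for all }g,j.
\]
Suppose also that $\epsilon=0$ or \eqref{e:normal} holds.
Put $T_g=\tilde Q_g\circ F_g^*$ and $\rho_g=\tilde q_g(1/2)$.
There is a $C$, depending only on $A$, such that if $h+\epsilon\le1/C$, then
\[
\rho_X\le C\rho_Y,\qquad\E|T_X(X^*)-T_Y(X^*)|\le C(h^k+\epsilon)\rho_Y.
\]
\end{lemma}

\begin{proof}
Write $\Delta=T_X-T_Y$, $\rho=\rho_X+\rho_Y$, and $I_i=[i,i+1]$ for integers $i$.
Let $\Pi(t)$ denote any bound of the form $C(1+|t|)^C$, with $C$ depending only on $A$.

First, we show that $\Delta$ is regular.
If $|V_g'|\le a$ on $[t-1,t+1]$, then both $F_g^*(t)$ and $1-F_g^*(t)$ are at least $f_g(t)\int_0^1e^{-ay}dy\ge f_g(t)/(1+a)$.
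Hence $f_g/b(F_g^*)\le\Pi$.
Since $T_g'=\tilde q_g(F_g^*)f_g$, \eqref{e:env} gives
\begin{equation}\label{e:T1}
\rho_gf_g/2\le T_g'\le\rho_g\Pi.
\end{equation}
Let $r_g=(1/\tilde q_g)'\circ F_g^*$.
Almost everywhere,
\[
T_g''=-r_g(T_g')^2-V_g'T_g',\qquad |r_g|T_g'\le f_g/b(F_g^*)\le\Pi,
\]
where the inequality uses \eqref{e:band}.
So $|T_g''|\le\rho_g\Pi$.

If $\cQ=\cL$, take the right derivative in the definition of $r_g$, which makes $r_g$ nonincreasing.
Then, as measures,
\[
dT_g''=-(T_g')^2\,dr_g-(2r_gT_g'T_g''+V_g''T_g'+V_g'T_g'')\,dt\ge-\rho_g\Pi\,dt.
\]
On $I_i$, the function $T_g''$ is thus bounded by $\rho_g\Pi(i)$ and becomes nondecreasing after adding a linear function of slope $\rho_g\Pi(i)$.
Its total variation there is at most $\rho_g\Pi(i)$.
For both classes, we conclude that $\Delta^{(k-1)}$ has total variation at most $\rho\Pi(i)$ on $I_i$.

Second, we bound $\Delta$ at the thresholds.
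Let
\[
e_i=\epsilon\Bigl[\min_g\min_{t\in I_i}b(F_g^*(t))\Bigr]^{-3/4}.
\]
Suppose $e_i\le1/8$ and $\gamma_j\in I_i$.
Write $p=p_{gj}$ and $x=|\tilde p_{gj}-p|$.
The hypothesis implies $x\le2\epsilon b(p)^{1/4}+\epsilon x^{1/4}$, so
\[
x\le\max\{4\epsilon b(p)^{1/4},(2\epsilon)^{4/3}\}=4\epsilon b(p)^{1/4}\le4e_ib(p)\le b(p)/2.
\]
Between $p$ and $\tilde p_{gj}$, \eqref{e:env} gives $\tilde q_g\le\rho_g/b(p)$.
Therefore $|\tilde\gamma_j-T_g(\gamma_j)|\le4e_i\rho_g$, and
\begin{equation}\label{e:nodes}
|\Delta(\gamma_j)|\le4e_i\rho.
\end{equation}

The tail bound in Assumption~\ref{a:smooth} forces $f_g\ge c$ somewhere in $[-C,C]$.
The bound on $V_g'$ then gives $f_g\ge c$ on $[-1,2]$, so $e_0\le C\epsilon$.
For small $h+\epsilon$, there are thresholds $\gamma\in(0,1/3)$ and $\gamma'\in(2/3,1)$.
By \eqref{e:T1} and \eqref{e:nodes},
\[
c\rho_X\le T_X(\gamma')-T_X(\gamma)\le C\rho_Y+C\epsilon\rho.
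\]
This proves $\rho_X\le C\rho_Y$.
Integrating \eqref{e:T1} from $\gamma$ also gives $|\Delta(t)|\le\rho\Pi(t)$ for all $t$.

Third, we interpolate.
Let $h_i=h\max_{t\in I_i}(1+t^2)$.
We claim that
\begin{equation}\label{e:cell}
\int_{I_i}|\Delta|\,dt\le\rho\Pi(i)(h_i^k+e_i).
\end{equation}
If $h_i>1/5$ or $e_i>1/8$, this follows from $|\Delta|\le\rho\Pi$.
Otherwise, divide $I_i$ into equal subintervals of length $\ell\in[5h_i,10h_i]$.
Each contains a threshold in its first, third, and last fifths.
Interpolate $\Delta$ at $k$ of these three points by a polynomial of degree at most $k-1$.
By \eqref{e:nodes} and the separation of the points, the polynomial is bounded by $Ce_i\rho$ on the subinterval.

The remainder $R$ has $k$ zeros, so $R^{(k-2)}$ has two zeros and $R^{(k-1)}$ integrates to zero between them.
Hence $|R^{(k-1)}|\le v$, where $v$ is the total variation of $\Delta^{(k-1)}$ on the subinterval.
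Each lower derivative of $R$ has a zero, so $|R|\le\ell^{k-1}v$.
The subinterval contributes at most $\ell^kv+C\ell e_i\rho$ to the integral.
Summing and using the first step proves \eqref{e:cell}.

Finally, multiply \eqref{e:cell} by $\max_{I_i}f_X$ and sum over $i$.
The terms involving $h_i^k$ sum to at most $Ch^k\rho$, by the exponential tail bound.
If $\epsilon=0$, there are no other terms.
Under \eqref{e:normal}, Assumption~\ref{a:smooth} bounds $m$ and $1/s$, and normal tail bounds give
\[
\max_{I_i}f_X\le Ce^{C|i|-i^2/(2s^2)},\qquad e_i\le C\epsilon\,e^{C|i|+3i^2/(8s^2)}.
\]
So the terms involving $e_i$ sum to at most $C\epsilon\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
The quantities compared with $Ch^k$ are bounded in terms of $A$.
By enlarging $C$, we may assume $h$ is small enough for Lemma~\ref{l:common}.
Take any compatible pair $(\tilde Q_X,\tilde Q_Y)$.
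Its distributions are those of $T_X(X^*)$ and $T_Y(Y^*)$.
The mean and the Gini index are both $1$-Lipschitz in the $L^1$ distance between quantile functions.
So the lemma, with $\epsilon=0$, lets us replace $T_X(X^*)$ by $T_Y(X^*)$:
\begin{align}
\tilde\mu_X-\tilde\mu_Y&\ge\int(F_Y^*-F_X^*)\,T_Y'\,dt-Ch^k\rho_Y,\label{e:meanlb}\\
\Gi(\tilde Q_Y)-\Gi(\tilde Q_X)&\ge\int[H(F_Y^*)-H(F_X^*)]\,T_Y'\,dt-Ch^k\rho_Y.\notag
\end{align}
Parts (i) and (ii) follow from $T_Y'\ge\rho_Yf_Y/2$.
Under a common shift, first translate one distribution so that the thresholds agree, which leaves its Gini index unchanged.

For (iii), apply \eqref{e:gain} with $T=T_Y$; its derivation used only $\tilde Q_Y\in\cB_1$.
Since $m$ is bounded,
\[
K(0)\ge\int_{-1}^0[\Phi(t)-\Phi(t-m)]\lambda(t)\,dt\ge cm.
\]
Convexity of $\Lambda$ gives $D(m,s)\le D(m,1)\le Cm$.
So when $D(m,s)\ge0$, the integral in \eqref{e:meanlb} is at least $cD(m,s)\rho_Y$.
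This proves the first claim.
If $D(m,s)<0$, then $(\Lambda(X^*),\Lambda(Y^*))$ is compatible and has the reverse ranking.

For (iv), divide $[1,2]$ into $2J$ intervals of length $\ell=1/(2J)$.
At least $J$ of them have no threshold in their interior; call their left endpoints $t_i$.
Fix a smooth, nonzero $\omega\ge0$ supported in $(0,1)$, and put
\[
\xi(t)=a\ell^k\sum_i\omega\bigl((t-t_i)/\ell\bigr).
\]
The derivatives of $\xi$ of orders $0,\dots,k$ are bounded by $Ca$, uniformly in $J$.

On $[1,2]$, the normal density is bounded away from zero.
The second derivatives of $\log\Phi$, $\log(1-\Phi)$, and $\log\Phi'$ are negative and bounded away from zero there.
The first two depend on two derivatives of the CDF, and the last on three.
Hence, for a small universal $a>0$, both $\Phi-\xi$ and $\Phi+\xi$ are CDFs of members of $\cQ$.
They agree with $\Phi$ at every threshold, and $\int\xi\,dt\ge cJ^{-k}$.

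Replacing $F_Y^*$ by $\Phi-\xi$ raises its mean by $\int\xi\,dt$.
Replacing it by $\Phi+\xi$ lowers its Gini index by at least $c\int\xi\,dt$, since $H'\le-c$ on $[\Phi(1),1]$.
The true differences are $m$ and $(1-s)/\sqrt\pi$, respectively, which proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cs}]
(i) The sets in Method~\ref{m:cs} are intervals because $b^{1/4}$ is concave.
We can write $\hat p_{gj}=\hat U(p_{gj})$, where $\hat U$ is the empirical CDF of $n_g$ independent uniform variables.
The process $(\hat U(u)-u)/(1-u)$ is a martingale.
For $a\le1/2$, Doob's inequality gives
\[
\Pr\Bigl(\sup_{u\le a}|\hat U(u)-u|\ge x\Bigr)\le\frac{2a}{n_gx^2}.
\]
Apply this with $a=2^{-i}$ and $x=\epsilon_g(a/2)^{1/4}$ for $i\ge1$, and treat $u>1/2$ by symmetry:
\[
\Pr\Bigl(\sup_{0<u<1}\frac{|\hat U(u)-u|}{b(u)^{1/4}}>\epsilon_g\Bigr)\le\frac{4\sqrt2}{n_g\epsilon_g^2}\sum_{i\ge1}2^{-i/2}<\frac{14}{n_g\epsilon_g^2}=\frac\alpha G.
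\]
So the event $\mathcal E$ that every $p_{gj}$ lies in its interval has probability at least $1-\alpha$.
On $\mathcal E$, every compatible collection is feasible.
Hence $\hat M(\theta)\le M(\theta)$ for all $\theta$, and $\hat{\mathcal S}\subseteq\mathcal S$.

(ii) Choose $w\in\cW$ with $\min_g\Psi(W_g-N_g)>0$.
On $\mathcal E$, all confidence limits are within $2\epsilon_g$ of the true values, so they are bounded away from $0$ and $1$ in large samples.
Define $\hat W_g$ by moving each positive weight to $\hat C^U_{gj}$ and each negative weight to $\hat C^L_{gj}$.
For normalized feasible $Q$, with associated $\gamma\in\Gamma$, \eqref{e:parts} and \eqref{e:env} give
\[
\theta(Q)\ge\theta(Q)-\sum_{g,j}w_{gj}\gamma_{gj}\ge\sum_g\int_0^1(\hat W_g-N_g)q_g\,du\ge\min_g\Psi(W_g-N_g)-C\max_g\epsilon_g.
\]
Here $C$ depends on $w$ and the $p_{gj}$.
The right side is positive in large samples.

(iii) On $\mathcal E$, the triangle inequality shows that every feasible pair satisfies the hypothesis of Lemma~\ref{l:common} with $\epsilon=\sqrt{28/(\alpha n)}$.
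As before, enlarging $C$ ensures that $h+\epsilon$ is small.
The argument for Theorem~\ref{t:rate}(iii) gives
\[
\tilde\mu_X-\tilde\mu_Y\ge[cD(m,s)-C(h^k+\epsilon)]\rho_Y.
\]
The normalization and $\rho_X\le C\rho_Y$ imply $\rho_Y\ge c$.
So $\hat M(\mu_X-\mu_Y)>0$ under the stated condition.

(iv) Either $m<2cJ^{-k}$ or $m<2cn^{-1/2}$.
In the first case, for small $c$, Theorem~\ref{t:rate}(iv) gives a pair in $\cQ$ with the same ordinal distributions and the opposite ranking.
The reporting probability is then at most $\alpha$.
In the second case, the joint law of the latent samples is within total variation distance $m\sqrt{n/(2\pi)}\le1/4$ of its law at $m=0$, provided $c\le1/4$.
At $m=0$, the reporting probability is at most $\alpha$.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Allison and Foster(2004)]{AF} Allison, R. A. and J. E. Foster (2004). Measuring health inequality using qualitative data. \emph{Journal of Health Economics} 23, 505--524.
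\bibitem[Banks et al.(2025)]{BGK} Banks, J., T. Glinnan, and T. Komarova (2025). Bounds on inequality with incomplete data. arXiv:2512.07709.
\bibitem[Bloem(2022)]{Bloem} Bloem, J. R. (2022). How much does the cardinal treatment of ordinal variables matter? An empirical investigation. \emph{Political Analysis} 30, 197--213.
\bibitem[Bobkov(1996)]{Bobkov} Bobkov, S. (1996). Extremal properties of half-spaces for log-concave distributions. \emph{Annals of Probability} 24, 35--48.
\bibitem[Bond and Lang(2019)]{BondLang} Bond, T. N. and K. Lang (2019). The sad truth about happiness scales. \emph{Journal of Political Economy} 127, 1629--1640.
\bibitem[Chen et al.(2022)]{Chen} Chen, L.-Y., E. Oparina, N. Powdthavee, and S. Srisuma (2022). Robust ranking of happiness outcomes: A median regression perspective. \emph{Journal of Economic Behavior \& Organization} 200, 672--686.
\bibitem[D\"umbgen et al.(2017)]{DKW} D\"umbgen, L., P. Kolesnyk, and R. A. Wilke (2017). Bi-log-concave distribution functions. \emph{Journal of Statistical Planning and Inference} 184, 1--17.
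\bibitem[Gehring(1973)]{Gehring} Gehring, F. W. (1973). The $L^p$-integrability of the partial derivatives of a quasiconformal mapping. \emph{Acta Mathematica} 130, 265--277.
\bibitem[Gr\"unbaum(1960)]{Grunbaum} Gr\"unbaum, B. (1960). Partitions of mass-distributions and of convex bodies by hyperplanes. \emph{Pacific Journal of Mathematics} 10, 1257--1261.
\bibitem[Kaiser and Lepinteur(2025)]{KL} Kaiser, C. and A. Lepinteur (2025). Measuring the unmeasurable? Systematic evidence on scale transformations in subjective survey data. arXiv:2507.16440.
\bibitem[Kaiser and Vendrik(2020)]{KV} Kaiser, C. and M. C. M. Vendrik (2020). How threatening are transformations of happiness scales to subjective wellbeing research? IZA Discussion Paper 13905.
\bibitem[Kaplan and Zhao(2023)]{KZ} Kaplan, D. M. and W. Zhao (2023). Comparing latent inequality with ordinal data. \emph{Econometrics Journal} 26, 189--214. arXiv:2501.05338.
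\bibitem[Laha et al.(2021)]{LMW} Laha, N., Z. Miao, and J. A. Wellner (2021). Bi-$s^*$-concave distributions. \emph{Journal of Statistical Planning and Inference} 215, 127--157.
\bibitem[Liu and Netzer(2023)]{LN} Liu, S. and N. Netzer (2023). Happy times: Measuring happiness using response times. \emph{American Economic Review} 113, 3289--3322.
\bibitem[Matsuda and Wong(2026)]{MW} Matsuda, T. and T.-K. L. Wong (2026). Shape-constrained density estimation with Wasserstein projection. arXiv:2603.08939.
\bibitem[Meyer(1977)]{Meyer} Meyer, J. (1977). Choice among distributions. \emph{Journal of Economic Theory} 14, 326--336.
\bibitem[Miratrix et al.(2018)]{MWZ} Miratrix, L. W., S. Wager, and J. R. Zubizarreta (2018). Shape-constrained partial identification of a population mean under unknown probabilities of sample selection. \emph{Biometrika} 105, 103--114.
\bibitem[Pr\'ekopa(1973)]{Prekopa} Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. \emph{Acta Scientiarum Mathematicarum} 34, 335--343.
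\bibitem[Schr\"oder and Yitzhaki(2017)]{SY} Schr\"oder, C. and S. Yitzhaki (2017). Revisiting the evidence for cardinal treatment of ordinal variables. \emph{European Economic Review} 92, 337--358.
\bibitem[Sion(1958)]{Sion} Sion, M. (1958). On general minimax theorems. \emph{Pacific Journal of Mathematics} 8, 171--176.
\bibitem[Stoye(2010)]{Stoye} Stoye, J. (2010). Partial identification of spread parameters. \emph{Quantitative Economics} 1, 323--357.
\end{thebibliography}

\end{document}
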